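\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\title{\textbf{\large Nonvanishing of tensor product multiplicities of orthogonal type
is decidable in polynomial time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For dominant weights $\lambda,\mu,\nu$ of $\Spin(2n+1)$, we consider the problem of deciding
whether $V(\nu)$ occurs in $V(\lambda)\otimes V(\mu)$, where $n$ is a part of the input and the
weights are written in binary. The multiplicity counts the integer points of a polytope, but
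saturation fails, so a nonempty polytope may have no integer point. We give a deterministic
polynomial time algorithm, which solves at most two linear programs of type $D$. As a consequence,
the decision problem for generalized Littlewood--Richardson coefficients posed in geometric
complexity theory is solved for every family of simple Lie algebras except the symplectic one.
\end{abstract}

\section{Introduction}

Tensor product multiplicities of a complex semisimple Lie algebra count the integer points of
explicit rational polytopes \cite{BZ}. One would like to decide quickly whether such a multiplicity
is zero. In type $A$, the saturation theorem \cite{KT} says that the polytope has an integer point
as soon as it is nonempty. Linear programming therefore decides nonvanishing in polynomial time
\cite{DM,MNS}, and a combinatorial algorithm is given in \cite{BI}.

The same question for the other types is Problem 1.2.1 of \cite{M}. In \cite{MN}, a polynomial time
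algorithm is obtained under a positivity conjecture of \cite{DM} on stretched multiplicities. For
type $B$ this conditional algorithm is Theorem 8.1 of \cite{MS}. Saturation in type $D$ was recently
proved in \cite{O}, so that linear programming now suffices in that type. It also suffices for the
stable multiplicities of classical groups, by \cite{Mi}. For $\Spin(2n+1)$, one knows that $2$ is a
saturation factor \cite{BK,Sa,HS}. This does not decide nonvanishing at the given weights. For
instance, when $n\geq2$ the tensor cube of the vector representation has no invariant, although its
polytope is nonempty.

In this paper we solve the problem in type $B$. Our results are the following.

(I) A triple of weights of $\Spin(2n+1)$ has an invariant if and only if one or two explicit triples
of type $D$, of rank at most $2n+1$, have invariants (Theorem \ref{main1}).

(II) Nonvanishing in type $B$ is decidable in deterministic polynomial time. The same holds for all
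semisimple Lie algebras with no factor of type $C_n$, $n\geq3$ (Theorem \ref{main2}).

We do not settle type $C$. We use the main theorem of the preprint \cite{O}, but no positivity
conjecture.

We describe the method. The difficult case is that of three partitions of odd total size, all having
fewer than $n$ rows. Every invariant then involves a determinant, and no lift of the weights to
$\Spin(2n+2)$ satisfies the root lattice condition. If $\ell$ is the largest number of rows, we
compare invariants in dimensions $2\ell+1$ and $2n+1$. To go up, we write invariants as Pfaffians
and add rows and columns to a skew-symmetric matrix. To go down, we study the normal space to a
closed orbit of triples of flags. Pfaffians were applied to saturation problems in \cite{Sa}, and
the description of a normal space by a quiver follows the idea of \cite{LP}.

In Sect.2 we fix notation and state the known results that we use. In Sect.3 we attach a Pfaffian
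to three Young diagrams. The main theorems and examples are in Sect.4. Sect.5 contains four key
propositions, from which the theorems are deduced in Sect.6.

\section{Multiplicities and filtered triples}

\subsection{Notation}

A dominant weight of $\Spin(2n+1)$, $n\geq1$, is a sequence
$\lambda_1\geq\cdots\geq\lambda_n\geq0$. A dominant weight of $\Spin(2m)$, $m\geq2$, is a sequence
$\lambda_1\geq\cdots\geq\lambda_{m-1}\geq|\lambda_m|$. In both cases the coordinates are all in
$\ZZ$ or all in $\ZZ+\frac12$, and in the latter case we call $\lambda$ a {\it spin weight}.
Partitions are regarded as weights by appending zeros, and $\ell(\lambda)$ is the number of rows
of a partition $\lambda$.

For a triple $\Lambda=(\lambda,\mu,\nu)$, let $|\Lambda|$ be the sum of all its coordinates. We write
$c^B_n(\Lambda)$ (resp. $c^D_m(\Lambda)$) for the dimension of the invariants of $\Spin(2n+1)$
(resp. $\Spin(2m)$) in $V(\lambda)\otimes V(\mu)\otimes V(\nu)$. In type $B$ all representations
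are self-dual, so $c^B_n(\Lambda)$ is the multiplicity of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$.
If a triple has an invariant then so do its positive multiples, and $\lambda+\mu+\nu$ lies in the
root lattice. In type $B$ the last condition means that the number of spin weights is even. In type
$D$ it means in addition that $|\Lambda|$ is even.

For a triple of partitions $K=(\kappa^1,\kappa^2,\kappa^3)$ and vector spaces $L_i$ with
$\dim L_i\geq\ell(\kappa^i)$, the Newell--Littlewood number ${\rm NL}(K)$ is the multiplicity of
$\bigotimes_i S_{\kappa^i}L_i$ in ${\rm Sym}\bigl(\bigoplus_{i<j}L_i\otimes L_j\bigr)$.

\subsection{Known results}

\begin{thm}[{\cite[Theorem 1.1]{O}}]\label{satD}
Suppose that $\lambda+\mu+\nu$ is in the root lattice of type $D_m$. If $c^D_m(k\Lambda)\neq0$ for
some $k\geq1$, then $c^D_m(\Lambda)\neq0$.
\end{thm}

\begin{thm}[\cite{BZ}; see also \cite{DM,MN}]\label{polytope}
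For each simple Lie algebra, the tensor product multiplicity is the number of integer points of a
polytope defined by a fixed system of rational linear inequalities, homogeneous in the point and
the weights together. In the classical types the system can be written down in time polynomial in
the rank.
\end{thm}

\begin{thm}[\cite{GORY,KLM}]\label{stable}
Let $K$ be a triple of partitions with at most $\ell$ rows. If ${\rm NL}(K)\neq0$, then
$c^B_\ell(kK)\neq0$ for some $k\geq1$.
\end{thm}

Indeed, \cite{GORY} identifies the saturated Newell--Littlewood cone with the saturated tensor cone
of ${\rm Sp}(2\ell)$. By \cite{KLM} the latter depends only on the Weyl group, so it equals that of
${\rm SO}(2\ell+1)$.

\subsection{Filtered triples}\label{filt}

A {\it filtered triple} is a finite dimensional space $E$ with three decreasing filtrations
$(E_i^{\geq c})_{c\in\ZZ}$, $i=1,2,3$. Subspaces carry the induced filtrations. We put
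\[
\deg E=\sum_{i,c}c\,\dim(E_i^{\geq c}/E_i^{\geq c+1}),\qquad
{\rm size}\,E=\sum_i\sum_{c\geq1}\dim E_i^{\geq c},\qquad
H^1(E)={\rm Coker}\Bigl(E\to\bigoplus_i E/E_i^{\geq0}\Bigr).
\]
Note that $\deg E={\rm size}\,E-{\rm size}\,E^*$. The triples of degree $0$ all of whose subspaces
have degree at most $0$ form an abelian category $\mathcal S$ of finite length. Its subobjects are
the subspaces of degree $0$ \cite[Chapter I]{DOR}. Let $\one\in\mathcal S$ be the line placed in
degree $0$ for all three filtrations.

Let $V$ be an oriented orthogonal space of dimension $N$. A {\it frame} is an oriented basis
$v_1,\dots,v_N$ with $(v_p,v_q)=\delta_{p+q,N+1}$. The frames form one orbit of ${\rm SO}(V)$. A frame
and a partition $\lambda$ with at most $N/2$ rows define a filtration, in which $v_p$ has degree
$\lambda_p$ and $v_{N+1-p}$ has degree $-\lambda_p$ for $p\leq(N+1)/2$.

For a triple $\Lambda$ of such partitions, the resulting filtered triples form a product
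$Y_N(\Lambda)$ of three partial flag varieties. It has an ample line bundle $\mathcal L$ with fibre
dual to $\bigotimes_i\bigotimes_{c\geq1}\det V_i^{\geq c}$. The invariant sections of $\mathcal L^k$
are the invariant forms of weight $k\Lambda$. We use the following standard consequences of the
Hilbert--Mumford criterion. A point is semistable if and only if $\deg U\leq0$ for every isotropic
$U\subset V$. This holds if and only if $V\in\mathcal S$, because $\deg U\leq\deg(U\cap U^\perp)$ for
every subspace $U$. A point whose orbit is closed in the semistable locus is a semisimple object of
$\mathcal S$.

\section{Pfaffians of three Young diagrams}

Let $K=(\kappa^1,\kappa^2,\kappa^3)$ be a triple of partitions. Take spaces $L_i$ and $Z_i$ of
sufficiently large dimension, with bases $e_{i,r}$ and $z_{i,c}$. Let $X$ be a symmetric form on
$\bigoplus L_i$ which vanishes on each $L_i$, and let $\omega$ be a skew form on $\bigoplus Z_i$
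which vanishes on each $Z_i$. Then $\Omega=X\otimes\omega$ is a skew form on
$\mathcal K=\bigoplus_i L_i\otimes Z_i$.

\begin{defn}
Let $\cH_K\subset\mathcal K$ be the span of the vectors $e_{i,r}\otimes z_{i,c}$, where $(r,c)$ runs
over the boxes of $\kappa^i$. Let $\Omega_K$ be the restriction of $\Omega$ to $\cH_K$, and
$P_K(X,\omega)$ its Pfaffian in this basis. Three frames $v^1,v^2,v^3$ define $X$ by
\[
X(e_{i,r},e_{j,s})=(v^i_r,v^j_s)\qquad(i\neq j).
\]
We say that $K$ is {\it realized in dimension} $N$ if $P_K(X,\omega)\neq0$ for some $\omega$ and some
$X$ defined by frames of a space of dimension $N$.
\end{defn}

The space $\cH_K$ is stable under the upper triangular subgroups of all ${\rm GL}(L_i)$ and
${\rm GL}(Z_i)$. Hence, if $P_K\neq0$, it is a highest weight vector of weight $K$ for
$\prod{\rm GL}(L_i)$, and ${\rm NL}(K)\neq0$.

Let $\Lambda=(\lambda,\mu,\nu)$ be a triple of partitions, ordered so that
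$\ell:=\ell(\lambda)\geq\ell(\mu),\ell(\nu)$. For $j\geq0$, we lengthen the first column of
$\lambda$ by $j$ boxes and write
\[
\Lambda^{[j]}=\bigl((\lambda_1,\dots,\lambda_\ell,1^j),\mu,\nu\bigr).
\]

\begin{prop}\label{pf}
Suppose that $\ell\leq n$ and put $z=2n+1-2\ell$. Let $K=\Lambda$ if $|\Lambda|$ is even, and
$K=\Lambda^{[z]}$ if $|\Lambda|$ is odd.
\begin{enumerate}
\item[$(1)$] We have $c^B_n(\Lambda)\neq0$ if and only if $K$ is realized in dimension $2n+1$.
\item[$(2)$] If $|\Lambda|$ is even and $c^B_n(\Lambda)\neq0$, then $c^D_{n+1}(\Lambda)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $N=2n+1$. As a function of three frames, $P_K$ is ${\rm SO}(V)$-invariant. Under an upper
triangular change of the $i$-th frame it has weight $(\kappa^i_p-\kappa^i_{N+1-p})_{p\leq n}$.
In both cases these three weights form $\Lambda$. Thus the ``if'' part of (1) follows from the
Borel--Weil theorem.

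Conversely, suppose that $c^B_n(\Lambda)\neq0$. For a partition $\kappa$ and a frame $v$, put
\[
t_\kappa(v)=\bigotimes_c\,(v_1\wedge\cdots\wedge v_{\kappa'_c})\in V^{\otimes|\kappa|},
\]
where $\kappa'_c$ are the column lengths. The tensors $t_{\kappa^i}(v^i)$ are highest weight vectors.
As the frames vary, they span $V(\lambda)$, $V(\mu)$ and $V(\nu)$. So some ${\rm SO}(V)$-invariant
form on $V^{\otimes|K|}$ is nonzero on some tensor $\bigotimes_it_{\kappa^i}(v^i)$. Since $|K|$ is
even and $N$ is odd, this form is ${\rm O}(V)$-invariant. By the first fundamental theorem
\cite{W}, we may take it to be the contraction along a perfect matching of the boxes of $K$.

This matching cannot join two boxes of the same diagram. Indeed, among the vectors occurring in
$t_{\kappa^i}(v^i)$, nonzero inner products arise only between $v^1_{\ell+1},\dots,v^1_{\ell+z}$ in
the odd case. These occur only in the first column, and a contraction inside one column vanishes by
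antisymmetry.

Permutations within the columns act transitively on the matchings having a given number of edges
between each two columns. Hence our contraction is, up to a nonzero constant, the coefficient in
$P_K$ of a monomial in $\omega$. This proves (1).

For (2), embed $V$ in a space of dimension $2n+2$. Extend the first $n$ vectors of each frame to a
frame of this space. The value of $P_\Lambda$ does not change, and the Borel--Weil theorem applies
again.
\end{proof}

\section{Reduction to type $D$ and the algorithm}

\begin{thm}\label{main1}
Let $\Lambda=(\lambda,\mu,\nu)$ be a triple of dominant weights of $\Spin(2n+1)$.
\begin{enumerate}
\item[$(1)$] If there is no spin weight and $|\Lambda|$ is even, then
\[
c^B_n(\Lambda)\neq0\iff c^D_{n+1}(\Lambda)\neq0.
\]
\item[$(2)$] Suppose that exactly $\lambda$ and $\mu$ are spin weights. Let
$\widetilde\Lambda=((\lambda,\frac12),(\mu,\pm\frac12),(\nu,0))$, with the sign for which
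$|\widetilde\Lambda|$ is even. Then
\[
c^B_n(\Lambda)\neq0\iff c^D_{n+1}(\widetilde\Lambda)\neq0.
\]
\item[$(3)$] Suppose that there is no spin weight and $|\Lambda|$ is odd. Let
$\ell=\ell(\lambda)\geq\ell(\mu),\ell(\nu)$ and $z=2n+1-2\ell$. Then
\[
c^B_n(\Lambda)\neq0\iff
c^D_{\ell+1}(\Lambda^{[1]})\neq0\ \text{ and }\ c^D_{\ell+z+1}(\Lambda^{[z]})\neq0.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{main2}
There is a deterministic algorithm which, given $n$ and three dominant weights of $\Spin(2n+1)$ as
lists of binary numbers, decides whether $c^B_n(\Lambda)\neq0$ in time polynomial in the length of
the input. The same holds when the input is a semisimple Lie algebra with no factor of type $C_n$,
$n\geq3$, together with three of its dominant weights.
\end{thm}

\begin{ex}
Let $\Lambda=(1^a,1^b,1^c)$ with $n\geq a\geq b\geq c$ and $a+b+c$ odd. Then
$\Lambda^{[1]}=(1^{a+1},1^b,1^c)$ and $\Lambda^{[z]}=(1^{2n+1-a},1^b,1^c)$. The two conditions in (3)
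read $a+1\leq b+c$ and $2n+1-a\leq b+c$. So
$\bigwedge^aV\otimes\bigwedge^bV\otimes\bigwedge^cV$ has an invariant exactly when
$a+b+c\geq2n+1$. For $a=b=c=1$ we recover the failure of saturation mentioned in Sect.1.
\end{ex}

\begin{ex}
Let $n=1$. For $\Lambda=(\frac12,\frac12,1)$ we get
$\widetilde\Lambda=((\frac12,\frac12),(\frac12,-\frac12),(1,0))$, which consists of the two half-spin
representations and the vector representation of $\Spin(4)$. For $\Lambda=(\frac12,\frac12,0)$ we get
the same half-spin representation twice and the trivial representation. Both lifts have invariants.
\end{ex}

\section{Change of the dimension}

The passage from a group to the fixed subgroup of a diagram automorphism is studied in \cite{BK},
where the larger group is of type $A$. We need the following statement in type $D$.

\begin{prop}\label{fold}
Let $\widetilde\Lambda$ be a triple with $c^D_{n+1}(\widetilde\Lambda)\neq0$, and let $\Lambda$ be
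obtained by deleting the last coordinate of each weight. Then $c^B_n(\Lambda)\neq0$.
\end{prop}

\begin{proof}
Let $U^-$ be the negative part of the enveloping algebra of a semisimple Lie algebra. By taking
coinvariants, one sees that the multiplicity of $V(\lambda+\mu-\beta)$ in $V(\lambda)\otimes V(\mu)$
is the dimension of the part of weight $-\beta$ in $U^-/J_{\lambda,\mu}$, where
\[
J_{\lambda,\mu}=\sum_i f_i^{\langle h_i,\lambda\rangle+1}U^-+\sum_iU^-f_i^{\langle h_i,\mu\rangle+1}.
\]
In type $D$, this subspace is spanned by a subset of the canonical basis. Moreover, every monomial
in the $f_i$ has nonnegative coefficients in that basis \cite[Chapter 14]{L}. By assumption there is
a canonical basis element $b\notin J_{\tilde\lambda,\tilde\mu}$ of weight
$\tilde\nu^*-\tilde\lambda-\tilde\mu$, where $\tilde\nu^*$ is the highest weight of the dual of
$V(\tilde\nu)$. Let $b^*$ be the functional which takes the coefficient of $b$.

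Let $\phi:U^-(B_n)\to U^-(D_{n+1})$ be the homomorphism with $\phi(f_i)=f_i$ for $i<n$ and
$\phi(f_n)=f_n+f_{n+1}$. The elements $f_n$ and $f_{n+1}$ commute, and
$\langle h_n,\lambda\rangle=\langle h_n+h_{n+1},\tilde\lambda\rangle$, and similarly for $\mu$. Hence
$\phi(J_{\lambda,\mu})\subset J_{\tilde\lambda,\tilde\mu}$, and $b^*\circ\phi$ vanishes on
$J_{\lambda,\mu}$.

Choose a monomial on which $b^*$ is positive, and replace each $f_{n+1}$ in it by $f_n$. This gives a
monomial $u\in U^-(B_n)$ of weight $\nu-\lambda-\mu$. Its image $\phi(u)$ is a sum of monomials which
includes the chosen one. Thus $b^*(\phi(u))>0$, so that $u\notin J_{\lambda,\mu}$.
\end{proof}

\begin{prop}\label{rank}
Let $K$ be a triple of partitions with at most $\ell$ rows, where $\ell\geq1$.
\begin{enumerate}
\item[$(1)$] If $P_K\neq0$, then $c^D_{\ell+1}(K)\neq0$ and $K$ is realized in dimension $2\ell+1$.
\item[$(2)$] The maximal rank of $\Omega_K$ over all $(X,\omega)$ is attained at some $X$ defined by
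frames in dimension $2\ell+1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The number $|K|$ is even and ${\rm NL}(K)\neq0$. By Theorem \ref{stable} and Proposition
\ref{pf}(2), we have $c^D_{\ell+1}(kK)\neq0$ for some $k$. Theorem \ref{satD} gives
$c^D_{\ell+1}(K)\neq0$. Now apply Propositions \ref{fold} and \ref{pf}(1).

(2) Let $\rho$ be the maximal rank. Taking Pfaffians defines a linear map
$\bigwedge^\rho\mathcal K\to\CC[X,\omega]$, equivariant for
$\prod_i{\rm GL}(L_i)\times{\rm GL}(Z_i)$. By the dual Cauchy formula, the source is multiplicity
free. Its components are indexed by triples $K'$ with $|K'|=\rho$, and the highest weight vector of
the component $K'$ is sent to $P_{K'}$.

The image of $\bigwedge^\rho\cH_K$ is nonzero and stable under the upper triangular subgroup. It
therefore contains a highest weight vector, which must be a nonzero multiple of some $P_{K'}\neq0$.
Its weight is a weight of $\bigwedge^\rho\cH_K$, so each row of $K'$ is at most as long as the
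corresponding row of $K$. Thus $P_{K'}$ is a principal Pfaffian of $\Omega_K$ of size $\rho$. We
conclude by applying (1) to $K'$.
\end{proof}

\begin{prop}\label{spin}
In the setting of Theorem \ref{main1}$(2)$, if $c^B_n(\Lambda)\neq0$ then
$c^D_{n+1}(\widetilde\Lambda)\neq0$.
\end{prop}

\begin{proof}
Let $V^+=V\oplus\CC$ have dimension $2n+2$. Its half-spin representations $S^\pm$ both restrict to
the spin representation $S$ of $\Spin(V)$, with the same highest weight vectors. Subtract $\frac12$
from all coordinates of $\lambda$ and $\mu$ to get partitions $\lambda^0$ and $\mu^0$, and put
$d=|\lambda^0|+|\mu^0|+|\nu|$. We realize $V(\lambda)$ in $S\otimes V^{\otimes|\lambda^0|}$, with highest
weight vector the product of a highest spinor and $t_{\lambda^0}$. We do the same for $V(\mu)$, and
realize $V(\nu)$ by $t_\nu$. These vectors are also highest weight vectors for $\Spin(V^+)$.

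It is enough to find a sign $\epsilon$ such that every $\Spin(V)$-invariant form on
$S\otimes S\otimes V^{\otimes d}$ extends to a $\Spin(V^+)$-invariant form on
$S^+\otimes S^\epsilon\otimes(V^+)^{\otimes d}$. Indeed, we then obtain an invariant for
$((\lambda,\frac12),(\mu,\frac\epsilon2),(\nu,0))$. The root lattice condition forces this triple to
be $\widetilde\Lambda$.

For a sign $\epsilon$ depending only on $n$ and the parity of $d$, Clifford multiplication and the
invariant pairing of spinors give equivariant maps
\[
\gamma_k:S^+\otimes S^\epsilon\to\textstyle\bigwedge^kV^+\qquad(0\leq k\leq2n+1,\ k\equiv d\bmod2).
\]
The composite of $\gamma_k$ with the projection to $\bigwedge^kV$ is nonzero, because a product of
orthonormal vectors is invertible in the Clifford algebra. These composites give the multiplicity
free decomposition $S\otimes S\cong\bigoplus_{k\equiv d}\bigwedge^kV$. Since $k+d$ is even, every
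invariant form on $\bigwedge^kV\otimes V^{\otimes d}$ is a combination of complete contractions. The
same contractions on $V^+$, composed with $\gamma_k$, give the extension.
\end{proof}

\begin{prop}\label{down}
In the setting of Theorem \ref{main1}$(3)$, suppose that $c^B_n(\Lambda)\neq0$. Then some semistable
point of $Y_{2\ell+1}(\Lambda)$ does not have $\one$ as a composition factor in $\mathcal S$.
\end{prop}

\begin{proof}
We have $c^B_n(2\Lambda)\neq0$, so ${\rm NL}(2\Lambda)\neq0$ by Proposition \ref{pf}. By Theorem
\ref{stable}, the variety $Y_{2\ell+1}(\Lambda)$ has semistable points. Choose one, $y_1$, with closed
orbit in the semistable locus. We may assume that it has $\one$ as a composition factor.

The degree $0$ part of the first filtration is a line. Hence $y_1$ is an orthogonal sum
$V_0\perp\one$, where $V_0$ is semisimple with no factor $\one$. For odd $k$, let
$y_k\in Y_{2\ell+k}(\Lambda)$ be the triple $V_k=V_0\perp\one^k$. Let $H_k$ be its stabilizer in
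${\rm O}(V_k)$. The normal space to its orbit is
\[
\cN_k=H^1(\mathfrak{so}(V_k))=H^1(\mathfrak{so}(V_0))\oplus H^1(V_0)^{\oplus k}.
\]

Write $V_k=\bigoplus_TT\otimes M_T$, with $T$ running over simple objects, and put
$M=\bigoplus_TM_T$. The form on $V_k$ gives perfect pairings between $M_T$ and $M_{T^*}$. A self-dual
$T$ is either orthogonal or symplectic, and the form on $M_T$ is then symmetric or skew,
respectively. The group $H_k$ is the group of graded isometries of $M$. The space
\[
H^1({\rm End}\,V_k)=\bigoplus_{T,T'}H^1({\rm Hom}(T,T'))\otimes{\rm Hom}(M_T,M_{T'})
\]
is the space of representations on $M$ of a quiver with vertices $T$. The subspace $\cN_k$ is the
$(-1)$-eigenspace of transposition. So, for $x\in\cN_k$, the orthogonal complement of a
subrepresentation is a subrepresentation. Let $M^x$ be the subrepresentation generated by
$M_\one=\CC^k$. We distinguish two cases.

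\medskip
\noindent\underline{Case 1: $M^x_T\neq0$ for some $x\in\cN_1$ and some orthogonal $T\neq\one$.}
\smallskip

Among all paths from $\one$ to an orthogonal vertex $T\neq\one$ that act nontrivially in $x$, take a
shortest one, $\pi$. None of its intermediate vertices is orthogonal. We may compose all arrows from
other vertices into $T$ with an element of ${\rm GL}(M_T)$, and change their transposes accordingly.
This keeps $x$ in $\cN_1$ and changes only the last arrow of $\pi$. So we can arrange that
$\pi(1)\in M_T$ is not isotropic. Thus
\[
q(x)=(\pi(1),\pi(1))
\]
is a nonzero $H_1$-invariant polynomial on $\cN_1$. It vanishes at the fixed points of the reflection
$r$ in the summand $\one$.

Apply Luna's slice theorem \cite{Lu} at $y_1$. It gives an $H_1$-stable affine subvariety $\Sigma$ of
the semistable locus and an equivariant \'etale map $\psi:\Sigma\to\cN_1$ with the following
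property. If $y\in\Sigma$ has closed $H_1$-orbit, then its ${\rm O}(V_1)$-orbit is closed in the
semistable locus, and its stabilizer lies in $H_1$. Choose such a point with $q(\psi(y))\neq0$.

Suppose that $y$ has $\one$ as a composition factor. This factor is then an orthogonal summand, and
the reflection in it fixes $y$. That reflection lies in $H_1$. But $r$ is the only reflection in
$H_1$, since a one-dimensional orthogonal summand of $y_1$ must be $\one$. Hence $r$ fixes $\psi(y)$,
which contradicts $q(\psi(y))\neq0$. So $y$ is the required point.

\medskip
\noindent\underline{Case 2: $M^x_T=0$ for all $x\in\cN_1$ and all orthogonal $T\neq\one$.}
\smallskip

We show that this case does not occur. The same vanishing holds for all $x\in\cN_z$. Indeed, $M^x_T$
is spanned by the images of the $z$ basis vectors of $M_\one$ under paths that do not return to
$\one$, and each such image is computed by an element of $\cN_1$.

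Let $F$ be a nonzero ${\rm SO}(V_z)$-invariant section of $\mathcal L$ on $Y_{2n+1}(\Lambda)$. Since
$|\Lambda|$ is odd, ${\rm O}(V_z)$ acts on $F$ by $\det$. The order of vanishing of $F$ is constant
along the orbit of $y_z$. So its lowest Taylor term at $y_z$ is a nonzero polynomial $p$ on $\cN_z$.
This polynomial is semi-invariant under $H_z$ with character $\det\cdot\chi$, where $\chi$ is the
character of the dual fibre of $\mathcal L$. Since $y_z$ is semistable, $\chi$ is trivial on
one-parameter subgroups of $H_z$.

Let $x\in\cN_z$ and $R=M^x\cap(M^x)^\perp$. Then $R\subset R^\perp$ are subrepresentations, and
\[
R^\perp/R=M^x/R\ \perp\ (M^x)^\perp/R.
\]
A one-parameter subgroup of $H_z$ degenerates $x$ to the associated graded representation $\bar x$,
and $p(x)=p(\bar x)$. The representation $\bar x$ has an orthogonal summand $M'\cong M^x/R$. Let
$g\in H_z$ be $-1$ on $M'$ and $1$ on its orthogonal complement. Then $g$ fixes $\bar x$.

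On $V_z$, the $(-1)$-eigenspace of $g$ is $\bigoplus T\otimes M'_T$. Here $M'_\one=\CC^z$, and
$M'_T=0$ for the other orthogonal $T$. Also $\dim M'_T=\dim M'_{T^*}$, and this number is even for
symplectic $T$. So the eigenspace is isomorphic to $\one^z\oplus E\oplus E^*$ with $E\in\mathcal S$.
Its dimension is odd, and its size $2\,{\rm size}\,E$ is even. Therefore $\det g=-1$ and
$\chi(g)=1$, which gives $p(\bar x)=0$. As $x$ was arbitrary, we get $p=0$, a contradiction.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{main1}}

Part (1) follows from Propositions \ref{pf}(2) and \ref{fold}. Part (2) follows from Propositions
\ref{spin} and \ref{fold}. It remains to prove (3).

\medskip
\noindent\underline{The two conditions are necessary.}
\smallskip

Suppose that $c^B_n(\Lambda)\neq0$. By Proposition \ref{pf}(1) we have $P_{\Lambda^{[z]}}\neq0$. So
Proposition \ref{rank}(1) gives $c^D_{\ell+z+1}(\Lambda^{[z]})\neq0$.

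Let $V'$ be a triple as in Proposition \ref{down}, and put $V^+=V'\perp\one\in\mathcal S$. The
subspace $F=(V^+)_1^{\geq1}$ is isotropic of dimension $\ell$. The plane $F^\perp/F$ is the orthogonal
sum of a line coming from $V'$ and the line $\one$. Choose a nonzero isotropic vector $t$ in this
plane, and note that its component in $\one$ is nonzero. In the first filtration, replace both
$F=(V^+)_1^{\geq1}$ and $F^\perp=(V^+)_1^{\geq0}$ by the preimage of $\CC t$. For a suitable
orientation of $V^+$, this gives a point of $Y_{2\ell+2}(\Lambda^{[1]})$. We claim that it is
semistable.

Let $U\subset V^+$ be isotropic, and let $U^0$ be the image of $U\cap F^\perp$ in $F^\perp/F$. The new
degree of $U$ is
\[
\deg U+2\dim(U^0\cap\CC t)-\dim U^0.
\]
If this is positive, then $\deg U=0$ and $U^0=\CC t$. In that case $U$ is a subobject of $V^+$ with
nonzero projection to $\one$, so $\one$ is a composition factor of $U$. As $U$ is isotropic, it does
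not contain the summand $\one$, and so it embeds in $V'$. This contradicts the choice of $V'$, and the
claim follows.

Hence $c^D_{\ell+1}(k\Lambda^{[1]})\neq0$ for some $k$. Since $|\Lambda^{[1]}|$ is even, Theorem
\ref{satD} gives $c^D_{\ell+1}(\Lambda^{[1]})\neq0$.

\medskip
\noindent\underline{The two conditions are sufficient.}
\smallskip

By Proposition \ref{fold}, the conditions give $c^B_\ell(\Lambda)\neq0$ and
$c^B_{\ell+z}(\Lambda^{[z]})\neq0$. Proposition \ref{pf}(1) then shows that
\begin{equation}\label{two}
\Lambda^{[1]}\text{ is realized in dimension }2\ell+1,\qquad P_{\Lambda^{[z]}}\neq0.
\end{equation}
We shall realize $\Lambda^{[z]}$ in dimension $2\ell+z=2n+1$.

Let $\cH$ be the span of the boxes of $\Lambda$ outside the first column of $\lambda$. Let $L$ be the
span of $e_{2,r}$ ($r\leq\ell(\mu)$) and $e_{3,r}$ ($r\leq\ell(\nu)$). Define
\[
\eta:\cH\to L,\qquad\eta(e_{i,r}\otimes z_{i,c})=\omega(z_{1,1},z_{i,c})\,e_{i,r}.
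\]
The right-hand side is zero for $i=1$. Let $A_j:L\to\CC^{\ell+j}$ have components
$X(e_{1,r},\cdot)$, $1\leq r\leq\ell+j$. Separating the first column of the first diagram, we get
\begin{equation}\label{border}
\Omega_{\Lambda^{[j]}}=\begin{pmatrix}0&A_j\eta\\-(A_j\eta)^T&\Omega|_{\cH}\end{pmatrix}.
\end{equation}
This matrix is nonsingular if and only if $A_j\eta$ is surjective and $\Omega$ is nondegenerate on
$\ker(A_j\eta)$.

Let $\bar\Lambda$ be obtained from $\Lambda$ by deleting the first column of each diagram. For
general $\omega$, the map $\eta$ is surjective. Its kernel $E_0$ has the basis
$e_{i,r}\otimes\bar z_{i,c}$, indexed by the boxes of $\Lambda$ with $c\geq2$, where
\[
\bar z_{1,c}=z_{1,c},\qquad
\bar z_{i,c}=z_{i,c}-\frac{\omega(z_{1,1},z_{i,c})}{\omega(z_{1,1},z_{i,1})}\,z_{i,1}\quad(i=2,3).
\]
Thus $\Omega|_{E_0}=\Omega_{\bar\Lambda}(X,\bar\omega)$, where $\bar\omega$ is the matrix of $\omega$
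on the vectors $\bar z_{i,c}$. The map $\omega\mapsto\bar\omega$ is dominant.

By the second statement of (\ref{two}), for general $(X,\omega)$ the space $\ker(A_z\eta)$ is
nondegenerate, and $E_0$ has codimension $e:=\dim L-\ell-z\geq0$ in it. So the generic corank of
$\Omega_{\bar\Lambda}$ is at most $e$.

From now on, let $X$ be defined by general frames $v^1,v^2,v^3$ of a space $V'$ of dimension
$2\ell+1$, and let $\omega$ be general. By Proposition \ref{rank}(2), the radical of $E_0$ has
dimension $\rho\leq e$. By the first statement of (\ref{two}), the space $E_1=\ker(A_1\eta)$ is
nondegenerate, and $E_0$ has codimension $e+z-1$ in it. As $z$ is odd, we have
$\rho\equiv\dim E_0\equiv e\pmod2$.

Inside the symplectic space $E_1$, we can enlarge $E_0$ by $\rho$ dimensions to a nondegenerate
subspace. Adding $(e-\rho)/2$ hyperbolic planes, we get a nondegenerate subspace $E$ with
$E_0\subset E\subset E_1$, of codimension $z-1$ in $E_1$. Since $E\supset\ker\eta$, there is a map
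$w:L\to\CC^{z-1}$ such that $(A_1,w)\eta$ is surjective with kernel $E$. Therefore the matrix
(\ref{border}) is nonsingular when $A_j$ is replaced by $(A_1,w)$.

Put $V=V'\perp\CC^{z-1}$. For $i=2,3$ and $e_{i,r}\in L$, define
\[
v^i_r(\varepsilon)=v^i_r+\varepsilon\,w(e_{i,r})
-\frac{\varepsilon^2}{2}\sum_{s:\,e_{i,s}\in L}\bigl(w(e_{i,r}),w(e_{i,s})\bigr)\,v^i_{2\ell+2-s}.
\]
For each $i$, these vectors are independent and span an isotropic subspace, so they extend to a frame
of $V$. For the first diagram, use the vectors $v^1_1,\dots,v^1_{\ell+1}$ followed by an orthonormal
basis of $\CC^{z-1}$. Form the matrix $\Omega_{\Lambda^{[z]}}$ from the inner products of all these
vectors. Divide by $\varepsilon$ the $z-1$ rows and columns belonging to the basis of $\CC^{z-1}$. As
$\varepsilon\to0$, the result tends to the nonsingular matrix found above. So
$P_{\Lambda^{[z]}}\neq0$ for small $\varepsilon\neq0$.

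Finally, a change of basis of $\CC v^1_{\ell+1}\oplus\CC^{z-1}$ turns the vectors of the first diagram
into the first $\ell+z$ vectors of a frame of $V$. It multiplies the Pfaffian by a nonzero
determinant. Hence $\Lambda^{[z]}$ is realized in dimension $2n+1$, and $c^B_n(\Lambda)\neq0$ by
Proposition \ref{pf}(1). \qed

\subsection{Proof of Theorem \ref{main2}}

If the number of spin weights is odd, the answer is no. Otherwise, after permuting the weights, we
are in one of the three cases of Theorem \ref{main1}. We write down the one or two triples of type $D$
given there. Their ranks are at most $2n+1$, their bit lengths are polynomial in that of the input,
and they satisfy the root lattice condition.

For each of them, consider the polytope of Theorem \ref{polytope}. It is nonempty if and only if it
has a rational point. By homogeneity, this holds if and only if some positive multiple of the triple
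has an invariant. By Theorem \ref{satD}, that is the case if and only if the triple itself has an
invariant. Nonemptiness is decided in polynomial time by linear programming \cite{Kh}. This proves
the statement for type $B$.

For a semisimple Lie algebra, the multiplicity is the product of the multiplicities of the simple
factors. In types $A$ and $D$ we check the root lattice condition and solve one linear program, using
\cite{KT} and Theorem \ref{satD}. Type $C_2$ is $B_2$. In the exceptional types, the polytopes of
Theorem \ref{polytope} have bounded dimension, so Lenstra's algorithm \cite{Le} decides in polynomial
time whether they have an integer point. \qed

\end{document}
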